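\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\pr}[1]{|#1\rangle\langle#1|}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ox}{\otimes}
\newcommand{\oo}{\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\III}{\mathrm{III}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Kmax}{K_{\mathit{max}}}
\newcommand{\Kpure}{K_{\mathit{pure}}}
\newcommand{\kmax}{\kappa_{\mathit{max}}}
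\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\def\B{\mathcal B}\def\F{\mathcal F}\def\H{\mathcal H}\def\K{\mathcal K}
\def\L{\mathcal L}\def\M{\mathcal M}\def\O{\mathcal O}\def\Q{\mathcal Q}
\def\R{\mathcal R}\def\W{\mathcal W}
\def\CC{\mathbb C}\def\NN{\mathbb N}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}

\title{Embezzlement from mixed states and the asymptotic ratio set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Luijk, Stottmeister, Werner and Wilming showed that the worst embezzlement error on a type $\III_\lambda$ factor, measured on one party's marginal, is $2(1-\sqrt\lambda)/(1+\sqrt\lambda)$. We determine the worst error over all density operators of the bipartite system, measured on the whole system. The formula keeps its shape, but Connes' invariant is replaced by the asymptotic ratio set of Araki and Woods. We also find the worst error for each individual pair of initial and target states. Every value in $[0,2]$ occurs among type $\III_1$ factors, and all states are embezzling precisely when the factor absorbs the Araki--Woods factor. This criterion extends to any number of parties, without Haag duality. In two or more spatial dimensions, all mixed states of a quantum field are embezzling for a pair of complementary wedges, while the vacuum is not embezzling for any partition into three or more sectors.
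\end{abstract}

\tableofcontents

\section{Introduction}

Two parties who cannot communicate can still take an entangled state out of a suitable shared resource and leave the resource almost as they found it. This is embezzlement of entanglement \cite{vDH}. Van Luijk, Stottmeister, Werner and Wilming \cite{LSWW} related it to the classification of von Neumann algebras. To a normal state $\omega$ on Alice's algebra $\M$ they assign the number
\[
 \kappa(\omega)=\sup_{d}\ \sup_{\phi,\psi}\ \inf_u\ \norm{u(\omega\ox\phi)u^*-\omega\ox\psi},
\]
where $\phi,\psi$ are states on $M_d$ and $u\in\M\ox M_d$ is unitary. Their main theorem gives the extreme values of $\kappa$ on a factor. The infimum is $0$ or $2$, and the supremum is
\begin{equation}\label{eq:source}
 \kmax(\M)=\gamma(\lambda(\M)),\qquad \gamma(\lambda):=2\,\frac{1-\sqrt\lambda}{1+\sqrt\lambda}.
\end{equation}
Here $\lambda(\M)=\lambda$ for type $\III_\lambda$, and $\lambda(\M)=0$ for semifinite factors.

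The quantity $\kappa$ sees only Alice's marginal. This suffices to decide whether a \emph{pure} bipartite state is embezzling. Much less is known about mixed states. All density operators are embezzling for the hyperfinite type $\III_1$ factor $\R_\oo$ \cite[Sec.~6]{LSWW} and for a certain multipartite infinite tensor product \cite{LSW}; see \cite{vL} for an account of the subject. The recent results on exact and heralded embezzlement \cite{Har,PS,LLSW} concern pure resources. We address three questions.
\begin{enumerate}
\item What is the worst error over all states, when it is measured on the whole system?
\item For which systems, with any number of parties, are all states embezzling?
\item Do quantum fields have this property?
\end{enumerate}

\subsection*{Quantification of embezzlement}

Let $\M_1,\dots,\M_N$ be commuting von Neumann algebras on a separable Hilbert space $\H$, with $N\ge2$, and put $\K_d=(\CC^d)^{\ox N}$. A \emph{local unitary} on $\H\ox\K_d$ is a product $U=u_1\cdots u_N$ of unitaries $u_x\in\M_x\ox M_d$, where $M_d$ acts on the $x$th factor of $\K_d$. For a density operator $\rho$ on $\H$ and unit vectors $\Phi,\Psi\in\K_d$, set
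\[
 E(\rho;\Phi,\Psi)=\inf_U\,\norm{U(\rho\ox\pr\Phi)U^*-\rho\ox\pr\Psi}_1,
 \qquad K(\rho)=\sup_{d,\Phi,\Psi}E(\rho;\Phi,\Psi).
\]
As in \cite{LSWW,LSW}, $\rho$ is \emph{embezzling} if $K(\rho)=0$. For a bipartite system $(\M,\M')$, let $\Kmax(\M)$ be the supremum of $K$ over all density operators, and $\Kpure(\M)$ its supremum over pure ones.

Let $\R_\lambda$ be the Powers factor of type $\III_\lambda$. The numbers $\lambda\in(0,1)$ with $\M\cong\M\ox\R_\lambda$ form the part of the \emph{asymptotic ratio set} $r_\oo(\M)$ that lies in $(0,1)$ \cite{AW}. Let $\lambda_\oo(\M)$ be their supremum, or $0$ if there are none. Our main result is the following.

\begin{introtheorem}[cf.\ Thm.~\ref{thm:main} and Cor.~\ref{cor:examples}]\label{A}
Let $\M$ be a factor on a separable Hilbert space. Then
\[
 \Kpure(\M)=\gamma(\lambda(\M))\qquad\text{and}\qquad \Kmax(\M)=\gamma(\lambda_\oo(\M)).
\]
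Thus $\Kmax$ takes the following values:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
 r_\oo(\M)\cap(0,1)&\quad\emptyset\quad&\quad\{\lambda,\lambda^2,\dots\}\quad&\quad(0,1)\quad\\\hline\hline
 \Kmax(\M)&2&2\frac{1-\sqrt\lambda}{1+\sqrt\lambda}&0
\end{array}
\]
Every number in $[0,2]$ is the value of $\Kmax$ on some type $\III_1$ factor.
\end{introtheorem}

The first formula says that the bound \eqref{eq:source} can be met on the whole system, as long as the resource is pure. The second shows that mixed states separate factors which pure states cannot tell apart. In particular, the mixed-state result of \cite{LSWW} does not extend to all type $\III_1$ factors, although the introduction of \cite{LSW} quotes it in that generality.

We deduce Theorem~\ref{A} from a formula for each individual task. Put $G_\lambda=\lambda^\ZZ$ for $0<\lambda<1$ and $G_0=\{1\}$. For probability vectors $p,q$ and $0\le\lambda<1$, define
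\begin{equation}\label{eq:F}
 F_\lambda(p,q)=\sup\Big\{\sum_{i,j,t}\sqrt{p_iq_jt}\;m_{ij}(t)\ :\ \sum_{j,t}t\,m_{ij}(t)\le1\ \ \forall i,\quad\sum_{i,t}m_{ij}(t)\le1\ \ \forall j\Big\},
\end{equation}
where $t$ runs over $G_\lambda$ and $m_{ij}(t)\ge0$. Set $F_1=1$.

\begin{introtheorem}[cf.\ Thm.~\ref{thm:task}]\label{B}
Let $\M$ be a type $\III$ factor, and let $p,q$ be the squared Schmidt coefficients of $\Phi,\Psi$. Then
\[
 \sup_\rho E(\rho;\Phi,\Psi)=2\sqrt{1-F_{\lambda_\oo(\M)}(p,q)^2}.
\]
\end{introtheorem}

The number $F_0$ is the best overlap that Alice and Bob can reach with no resource at all. So if $\M$ absorbs no Powers factor, then for every task there are states whose help is arbitrarily small. This happens for full type $\III_1$ factors, where every pure state is a perfect embezzler.

The lower bound on the error has two steps. First, we hide a purifying system inside the resource, using a random subspace on which all product operators act almost as scalars. Second, we construct states on which any protocol can be replaced by an asymptotically central one. Golodets' theorem then restricts the modular spectrum available to the parties, which gives \eqref{eq:F}.

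\subsection*{Universal embezzlers}

Call a system \emph{strongly universal} if all its density operators are embezzling. An operator-algebraic characterization of multipartite embezzlement is asked for in \cite{LSW}. We give one for universal embezzlers. Choose unit vectors $\Psi_k\in\K_{d_k}$ such that, for each $d$, those with $d_k=d$ are dense in the unit sphere. Let $\mathbf L_N$ be the $N$-partite system on the infinite tensor product $\bigotimes_k(\K_{d_k},\Psi_k)$.

\begin{introtheorem}[cf.\ Thm.~\ref{thm:universal}]\label{C}
An $N$-partite system is strongly universal if and only if it is spatially isomorphic to its tensor product with $\mathbf L_N$. It is enough that all states of rank at most two are embezzling, or that one faithful state is. For $N\ge3$, it is enough that all pure states are embezzling.
\end{introtheorem}

Neither factoriality nor Haag duality is assumed here. Pure-state and mixed-state universality therefore differ only for two parties.

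\subsection*{Quantum fields}

The main open question of \cite{LSW} is whether multipartite embezzling states arise when a quantum field or a lattice system is divided into sectors with a common apex. For the vacuum of a quantum field, the answer is no.

\begin{introtheorem}[cf.\ Prop.~\ref{prop:wedge} and Thm.~\ref{thm:nogo}]\label{D}
Consider a local net in a vacuum representation, in at least two spatial dimensions. A wedge algebra and its commutant form a strongly universal system. For every partition of space into $N\ge3$ sectors, the vacuum fails to be embezzling.
\end{introtheorem}

\section{Conclusion and outlook}

Embezzlement from pure states measures Connes' invariant, and embezzlement from arbitrary states measures that of Araki and Woods. The closest precedent is a theorem of Summers and Werner \cite{SW}, which relates maximal violation of Bell's inequalities in all normal states to absorption of the hyperfinite type $\II_1$ factor.

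Our exact error formulas concern a factor and its commutant. For more parties, or without Haag duality, we only characterize when the worst error vanishes. Proposition~\ref{prop:reference} holds for such systems too and may be a starting point for a quantitative theory. We do not obtain a formula for $K(\rho)$ at an individual mixed state. Theorem~\ref{D} relies on relativistic locality and positivity of the energy, so the question of \cite{LSW} remains open for lattice ground states and for regions of other shapes.

\subsection*{Notation and standing conventions}

Apart from ultrapowers, Hilbert spaces are separable. We take $\ip\cdot\cdot$ to be conjugate-linear in its first argument, and write $\norm\cdot_1$ and $\norm\cdot_2$ for the unnormalized trace and Hilbert--Schmidt norms. We put $\ket{\mathbf 1}=\ket{1\cdots1}\in\K_d$ and omit identity tensor factors. The modular objects of a faithful normal state are denoted by $\Delta$, $J$ and $\sigma_t$.

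\section{Preliminaries}

\subsection{Local operations and fidelity}

\emph{Local contractions} are defined in the same way as local unitaries. A \emph{local isometry} $V:\H\to\H\ox\K_d$ is a product $v_1\cdots v_N$ of isometries $v_x\in M_{d,1}(\M_x)$. For an operator $U$ on $\H\ox\K_d$, write $U_{\Psi\Phi}=(1\ox\bra\Psi)U(1\ox\ket\Phi)$, and define
\[
 f(\rho;\Phi,\Psi)=\sup_U|\Tr\rho\,U_{\Psi\Phi}|.
\]
By the Russo--Dye theorem, applied to one party at a time, local unitaries and local contractions give the same supremum. If $\hat\rho$ is a purification of $\rho$, then $\Tr\rho\,U_{\Psi\Phi}$ is the overlap of $\hat\rho\ox\Psi$ with $U(\hat\rho\ox\Phi)$. Hence
\begin{equation}\label{eq:Ef}
 E(\rho;\Phi,\Psi)\le2\sqrt{1-f(\rho;\Phi,\Psi)^2}.
\end{equation}
The functions $E$, $K$ and $f$ are Lipschitz in $\rho$ and invariant under the unitaries of each $\M_x$. Restricting to one party shows that $K(\rho)\ge\kappa(\omega)$ for each marginal $\omega$ of $\rho$.

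Besides \eqref{eq:source}, we use two results from \cite[Sec.~4]{LSWW}. A unit vector is embezzling for $(\M,\M')$ exactly when its marginal has $\kappa=0$. A state with $\kappa=0$ vanishes on the semifinite summand of the algebra. By the latter, if all unit vectors of an $N$-partite system are embezzling, then every $\M_x$ has type $\III$.

Type $\III$ algebras on separable Hilbert spaces are in standard representation, so isomorphisms between them are spatial. Their cyclic vectors form a dense $G_\delta$, and so do their separating vectors \cite{DM}. In any von Neumann algebra, isometries are strong limits of unitaries.

\subsection{Periodic states}\label{sec:periodic}

Let $\M$ be a type $\III_\lambda$ factor, $0<\lambda<1$, and let $T=2\pi/|\log\lambda|$. A faithful normal positive functional is \emph{periodic} if $\sigma_T=\mathrm{id}$. The product state on $\R_\lambda$ is an example. The following facts go back to \cite[Thms.~1.3.2, 3.4.1, 4.2.6]{Co73}.
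\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The centralizer of a periodic state $\omega$, with vector $\xi$, is a type $\II_1$ factor. If $e,e'$ are projections in it with $\omega(e)=t\,\omega(e')$ and $t\in G_\lambda$, there is $v\in\M$ with $v^*v=e$, $vv^*=e'$ and $\Delta v^*\xi=t\,v^*\xi$.
\item\label{P2} Every faithful normal state has the form $\omega_0(h\,\cdot\,)$, with $\omega_0$ periodic and $h$ in its centralizer, $\lambda\le h\le1$.
\end{enumerate}
The second part of \ref{P1} follows by comparing projections in the centralizer of the periodic functional $\omega\oplus t\omega$ on $M_2(\M)$. For \ref{P2}, one writes the inner automorphism $\sigma_T$ as $\mathrm{Ad}\,h^{iT}$.

\subsection{Ultrapowers and the asymptotic ratio set}

Let $\M$ be a type $\III$ factor with a faithful normal state $\varphi$, represented by $\xi$ in the positive cone. The set $r_\oo(\M)\cap(0,\oo)$ is empty or a closed multiplicative group \cite{AW,Ar}. So $r_\oo(\M)\cap(0,1)$ has one of the three forms listed in Theorem~\ref{A}.

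Fix a free ultrafilter $\F$ on $\NN$, and let $(\M^\F,\varphi^\F)$ be the Ocneanu ultrapower. For $x$ in $\M$ or $\M^\F$, let $\mu_x$ be the spectral measure of $\log\Delta$ in the vector $x\xi$. We need the following results; see \cite[Secs.~3 and 4]{AH} and \cite{Ray}.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} Bounded sequences in $\M$ generate a von Neumann algebra $\widetilde\M$ on the Hilbert space ultrapower of $\H$. It is in standard form, with the ultrapowers of $J$ and of the positive cone. The support $s\in\widetilde\M$ of the vector state of $\xi$ commutes with $\M$. The corner $s\widetilde\M s$ with this state is $(\M^\F,\varphi^\F)$.
\item\label{U2} The modular group of $\varphi^\F$ acts componentwise. If $(x_n)$ represents $x\in\M^\F$, then $\mu_{x_n}\to\mu_x$ weakly along $\F$. A bounded sequence represents an element of $\M^\F$ whenever the measures $\mu_{x_n},\mu_{x_n^*}$ form a tight family.
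\item\label{U3} Let $\Q=\M'\cap\M^\F$ and $\psi=\varphi^\F|_\Q$. For $0<\lambda<1$, one has $\M\cong\M\ox\R_\lambda$ if and only if $\lambda$ is an eigenvalue of $\Delta_\psi$. This is Golodets' theorem \cite{Gol}, \cite[Thm.~4.32]{AH}.
\end{enumerate}
The algebra $\Q$ is invariant under the modular group. Since $\M$ is a factor, $\varphi^\F(ab)=\varphi(a)\psi(b)$ for $a\in\M$ and $b\in\Q$.

We need \ref{U3} for the whole spectrum. That version is closely related to Connes' local criterion for absorption \cite{Co85}. We include a proof.

\begin{lemma}\label{lem:spectrum}
If $\lambda\in\Sp\Delta_\psi\cap(0,1)$, then $\M\cong\M\ox\R_\lambda$. Consequently, $\Sp\Delta_\psi\subset G_{\lambda_\oo(\M)}\cup\{0\}$ whenever $\lambda_\oo(\M)<1$.
\end{lemma}

\begin{proof}
Fix a countable self-adjoint set that generates $\M$. Let $\mathcal S$ consist of the pairs of probability measures that are weak limits of $(\mu_{w_n},\mu_{w_n^*})$, where $w_n\in\M^\F$ are unitaries with $\norm{[w_n,c]\xi}\to0$ for every generator $c$. A diagonal argument shows that $\mathcal S$ is closed.

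Unitaries of $\M^\F$ lift to sequences of unitaries, so by \ref{U2} we may take $w_n\in\M$. By tightness, $(w_n)$ then represents a unitary of $\Q$. Thus
\[
 \mathcal S=\{(\mu_w,\mu_{w^*}):w\in\Q\text{ unitary}\}.
\]
For $w_n\in\M$ and a unitary $w'\in\Q$, we have $\mu_{w_nw'}=\mu_{w_n}*\mu_{w'}$, and likewise for the adjoints. Also $\norm{[w_nw',c]\xi}=\norm{[w_n,c]\xi}$. Hence $\mathcal S$ is closed under convolution.

For $h=h^*\in\Q$ and $w=e^{\pm ih/\sqrt m}$, the Fourier transform of $\mu_w$ is
\[
 \psi(w^*\sigma_t(w))=1+\tfrac1m\big(\psi(h\sigma_t(h))-\psi(h^2)\big)+O(m^{-3/2}).
\]
Take $m$th powers and let $m\to\oo$. By L\'evy's continuity theorem, $\mathcal S$ contains $(\pi,\pi)$, where $\pi$ is the compound Poisson distribution with intensity $\mu_h$.

Since $\lambda\in\Sp\Delta_\psi$, there are nonzero $x\in\Q$ with $\mu_x$ supported in arbitrarily small neighbourhoods of $\log\lambda$. Put $h=x+x^*$, scaled so that $\psi(h^2)=1$. As the neighbourhoods shrink, $\mu_h$ tends to $(\delta_{\log\lambda}+\lambda\delta_{-\log\lambda})/(1+\lambda)$. As $\mathcal S$ is closed, the compound Poisson distribution with this intensity is $\mu_w$ for some $w\in\Q$. It has an atom at $\log\lambda$, so \ref{U3} applies. The last claim follows because the nonzero spectrum of $\Delta_\psi$ is invariant under inversion.
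\end{proof}

\section{Embezzling mixed states}

\subsection{Equivalent notions of embezzlement}

Say that $\rho$ \emph{yields} a unit vector $\Gamma\in\K_D$ if there are local isometries $V_n$ such that the marginal of $V_n\rho V_n^*$ on $\K_D$ tends to $\pr\Gamma$. The resource need not be returned.

\begin{lemma}\label{lem:yield}
The following are equivalent for a density operator $\rho$:
\begin{enumerate}[(i)]
\item $\rho$ is embezzling.
\item For every $D\ge3$, $\rho$ yields a dense set of unit vectors in $\K_D$.
\item For all $d,\Phi,\Psi$, there are local unitaries $U_n$ with $U_n(\xi\ox\Phi)\to\xi\ox\Psi$ for every $\xi$ in the support of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are clear. Assume (ii), and fix $\Phi,\Psi$ and $\eps>0$. By a theorem of Leung, Toner and Watrous \cite{LTW}, there are a unit vector $\Gamma$ in some $\K_D$ and a product $W$ of one-party unitaries on $\K_D\ox\K_d$ with $|\ip{\Gamma\ox\Psi}{W(\Gamma\ox\Phi)}|>1-\eps$. After enlarging $D$ and perturbing $\Gamma$, we may assume that $\rho$ yields $\Gamma$, through isometries $V_n$. The operators $V_n^*WV_n$ are local contractions, and
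\[
 \Tr\rho\,(V_n^*WV_n)_{\Psi\Phi}\longrightarrow\ip{\Gamma\ox\Psi}{W(\Gamma\ox\Phi)}.
\]
Hence $f(\rho;\Phi,\Psi)=1$. Choose local unitaries with $\Tr\rho\,(U_n)_{\Psi\Phi}\to1$. If $\rho=\sum_ir_i\pr{\xi_i}$, then $\sum_ir_i\norm{U_n(\xi_i\ox\Phi)-\xi_i\ox\Psi}^2\to0$. This gives (iii).
\end{proof}

\subsection{Universal embezzlers}

\begin{theorem}\label{thm:universal}
For an $N$-partite system $\mathbf M=(\M_1,\dots,\M_N)$ on $\H$, the following are equivalent:
\begin{enumerate}[(a)]
\item Every density operator is embezzling.
\item Every density operator of rank at most two is embezzling.
\item Some faithful density operator is embezzling.
\item For all $d,\Phi,\Psi$, there are local unitaries $U_n$ with $U_n(\xi\ox\Phi)\to\xi\ox\Psi$ for every $\xi\in\H$.
\item $\mathbf M$ is spatially isomorphic to $\mathbf M\ox\mathbf L_N$.
\end{enumerate}
If $N\ge3$, they are also equivalent to each of the following:
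\begin{enumerate}[(a),start=6]
\item Every unit vector is embezzling.
\item Some embezzling unit vector is cyclic both for $\M_1$ and for $\M_2$.
\end{enumerate}
\end{theorem}

We first prove absorption. The iteration is a spatial version of the arguments used for single algebras, as in \cite{Ar}.

\begin{lemma}\label{lem:absorb}
Assume (d), and let $\Psi_k\in\K_{d_k}$ be any sequence of unit vectors. Let $(\R_1,\dots,\R_N)$ be the $N$-partite system on $\L=\bigotimes_k(\K_{d_k},\Psi_k)$. Then there is a unitary $W:\H\to\H\ox\L$ with $W\M_xW^*=\M_x\ox\R_x$ for all $x$.
\end{lemma}

\begin{proof}
By (d), the map $\xi\mapsto\xi\ox\Psi_k$ is a strong limit of local isometries. Each $\M_x$ has type $\III$, so $M_{d,1}(\M_x)$ contains a unitary. Every isometry in $M_{d,1}(\M_x)$ is this unitary times an isometry of $\M_x$, and is therefore a strong limit of unitaries. So we may use local isometries all of whose factors are unitary.

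Embed $\L_n=\K_{d_1}\ox\dots\ox\K_{d_n}$ in $\L$ by appending the vectors $\Psi_k$, $k>n$, and let $(\xi_j)$ be an orthonormal basis of $\H$. Put $W_0=1$ and define unitaries $W_n=V_nW_{n-1}:\H\to\H\ox\L_n$ recursively. Here $V_n:\H\to\H\ox\K_{d_n}$ is a local isometry with unitary factors, chosen so that
\[
 \norm{V_n\eta-\eta\ox\Psi_n}\le2^{-n}\norm\eta
\]
for all $\eta$ in the finite-dimensional space spanned by $W_{n-1}\xi_j$ and $\xi_j\ox\L_{n-1}$, $j\le n$.

Each sequence $W_n\xi_j$ is Cauchy in $\H\ox\L$, so $W_n$ converges strongly to an isometry $W$. For $\eta\in\xi_j\ox\L_m$ and $n>\max(j,m)$, we have $\norm{W_n^*\eta}=\norm\eta$ and
\[
 \norm{W_n^*\eta-W_{n-1}^*\eta}=\norm{\eta\ox\Psi_n-V_n\eta}\le2^{-n}\norm\eta .
\]
Thus $W_n^*\to W^*$ strongly, the range of $W$ contains all these $\eta$, and $W$ is unitary.

Let $\R_{x,n}\subset\R_x$ be the algebra of party $x$ on $\L_n$, and let $P_n$ project onto $\H\ox\L_n$. For $a\in\M_x$, we have $W_naW_n^*=b_nP_n$ with $b_n\in\M_x\ox\R_{x,n}$ and $\norm{b_n}=\norm a$. Since $P_n\to1$ strongly, $WaW^*=\lim b_n$ lies in $\M_x\ox\R_x$. Conversely, if $b\in\M_x\ox\R_{x,m}$, then $W_n^*bW_n\in\M_x$ for $n\ge m$, so $W^*bW\in\M_x$.
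\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Clearly (a) implies (b), (c) and (f). Lemma~\ref{lem:yield} gives (c)$\Rightarrow$(d), and Lemma~\ref{lem:absorb} gives (d)$\Rightarrow$(e).

(e)$\Rightarrow$(a): A density operator supported in $\H\ox\L_m$ yields every $\Psi_k$ with $k>m$, by local swaps. It is embezzling by Lemma~\ref{lem:yield}. Such density operators are dense, and $K$ is continuous.

(b)$\Rightarrow$(d): The algebra $\M_1$ has type $\III$, so it contains an isometry $s$ with $s^ns^{*n}\to0$ strongly. Put $a=2s^*$. We recall Rolewicz's argument \cite{Rol} that the vectors with dense $a$-orbit form a dense $G_\delta$. If $s^{*n}\eta=0$, then $a^n(\eta+2^{-n}s^n\zeta)=\zeta$ for every $\zeta$. Hence $\bigcup_na^{-n}(O)$ is dense for each nonempty open set $O$, and Baire's theorem applies. We can therefore choose a unit vector $\xi$ that has dense orbit and is separating for $\M_1$.

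Apply Lemma~\ref{lem:yield} to a density operator with support $\mathrm{span}\{\xi,a\xi\}$, taking $\Phi=\ket{\mathbf1}$. The local isometries $V_n=U_n(\,\cdot\ox\ket{\mathbf1})$ satisfy $V_n\xi\to\xi\ox\Psi$ and $(V_na-aV_n)\xi\to0$. Let $v_n$ be the first party's factor of $V_n$, and put $c_n=v_na-av_n\in M_{d,1}(\M_1)$. The other factors are isometries that commute with $a$, so
\[
 \norm{(V_na-aV_n)\eta}=\norm{c_n\eta},\qquad\eta\in\H.
\]
The sequence $c_n$ is bounded, $c_n\xi\to0$, and $\M_1'\xi$ is dense. Hence $c_n\to0$ strongly. The closed subspace $\{\eta:V_n\eta\to\eta\ox\Psi\}$ is thus invariant under $a$. It contains $\xi$, so it equals $\H$. For general $\Phi$, compose the unitaries for $\Psi$ with the inverses of those for $\Phi$.

(f)$\Rightarrow$(g): Both algebras have type $\III$, so they have a common cyclic vector.

(g)$\Rightarrow$(a): We use that a generic multipartite vector is determined by its marginals, an idea from \cite{LPW}. For $\Gamma\in\K_D$ and $x=1,2$, let $P_x$ project onto the space of vectors obtained from $\Gamma$ by applying a matrix to the $x$th factor. The projection $P_x$ acts trivially on that factor.

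Write $\Gamma$ as a tuple of $D^{N-2}\ge3$ matrices $\Gamma_k$, on which the first two parties act from the left and from the right. A vector in both ranges has the form $(b\Gamma_k)_k=(\Gamma_kc)_k$. If $\Gamma_1$ is invertible, then $b$ commutes with $\Gamma_2\Gamma_1^{-1}$ and $\Gamma_3\Gamma_1^{-1}$. For a dense set of $\Gamma$ this forces $b$ to be scalar. For these $\Gamma$ the two ranges meet in $\CC\Gamma$, so for some $C<\oo$,
\[
 1-\pr\Gamma\le C\big((1-P_1)+(1-P_2)\big).
\]

Let $\xi$ be as in (g), and choose local isometries $V_n=v_{1,n}\cdots v_{N,n}$ with $V_n\xi\to\xi\ox\Gamma$. For $a\in\M_x$,
\[
 (1-P_x)V_na\xi=v_{x,n}av_{x,n}^*(1-P_x)V_n\xi\longrightarrow0.
\]
By cyclicity, $(1-P_x)V_n\to0$ strongly for $x=1,2$. Hence $(1-\pr\Gamma)V_n\to0$ strongly, and every density operator yields $\Gamma$. Lemma~\ref{lem:yield} gives (a).
\end{proof}

\begin{corollary}
Up to spatial isomorphism, $\mathbf L_N$ is the only strongly universal system of the form $\bigotimes_k(\K_{d_k},\Psi_k)$. For any von Neumann algebra $\M$, the system $(\M,\M')$ is strongly universal if and only if $\M\cong\M\ox\R_\oo$.
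\end{corollary}

\begin{proof}
The proof of (e)$\Rightarrow$(a) shows that $\mathbf L_N$ is strongly universal. By Lemma~\ref{lem:absorb}, two strongly universal infinite tensor products absorb each other, so they are isomorphic. The system $\mathbf L_2$ consists of a hyperfinite factor and its commutant. This factor has type $\III_1$ by \eqref{eq:source}, so it is $\R_\oo$.
\end{proof}

\section{Embezzlement and the asymptotic ratio set}

\subsection{Hiding a reference system}

For a given mixed state, \eqref{eq:Ef} need not be sharp, because a protocol may move the eigenvectors of $\rho$ among themselves. We show that it is sharp in the worst case.

\begin{proposition}\label{prop:reference}
Consider an $N$-partite system in which $\M_1$ and $\M_2$ are properly infinite. For all $\Phi,\Psi$,
\[
 \sup_\rho E(\rho;\Phi,\Psi)=2\sqrt{1-\inf_\rho f(\rho;\Phi,\Psi)^2}.
\]
\end{proposition}

Let $\tau$ be the normalized trace on $M_D$. Identify $\CC^D\ox\CC^D$ with $L^2(M_D,\tau)$, so that the two parties act by left and right multiplication. Let $\Pi$ be the projection onto $\CC1$. Let $T(g,h)$ be the operator $z\mapsto gzh^*$, which corresponds to $g\ox\bar h$.

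\begin{lemma}\label{lem:code}
There is a universal constant $C$ with the following property. For every $n$, there are $D$ and orthonormal vectors $g_1,\dots,g_n\in L^2(M_D,\tau)$ such that
\[
 \Big\|\sum_{k,l}Y_{lk}T(g_l,g_k)-(\Tr Y)\,\Pi\Big\|\le C\norm Y_2\qquad\text{for all }Y\in M_n.
\]
\end{lemma}

\begin{proof}
The estimate for a fixed $Y$ follows Pisier \cite[Appendix]{Pis}, who builds on Haagerup and Thorbj{\o}rnsen \cite{HT}. We repeat it and then make it uniform in $Y$.

Let $D\ge4n^2$ be even. Let $G_1,\dots,G_n$ be independent $D\times D$ matrices with independent centered complex Gaussian entries of variance $1/D$. Then $\mathbb E\,T(G_l,G_k)=\delta_{kl}\Pi$. Put
\[
 Z(Y)=\sum_{k,l}Y_{lk}T(G_l,G_k)-(\Tr Y)\Pi,\qquad \norm X_{(D)}=(\mathbb E\Tr|X|^D)^{1/D}.
\]
The usual tail bound for the norm of a Gaussian matrix gives $\norm{G_1}_{(D)}\le C_0$, with $C_0$ universal.

Let $Y$ be Hermitian with eigenvalues $y_k$. By unitary invariance of the tuple $(G_k)$, the operator $Z(Y)$ is distributed as $\sum_ky_k(G_k\ox\bar G_k-\Pi)$. Take an independent copy $(G_k')$ and set $A_k=(G_k+G_k')/\sqrt2$ and $B_k=(G_k-G_k')/\sqrt2$. These are again independent Gaussian matrices, and
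\[
 G_k\ox\bar G_k-G_k'\ox\bar G_k'=A_k\ox\bar B_k+B_k\ox\bar A_k.
\]
Jensen's inequality gives $\norm{Z(Y)}_{(D)}\le2\norm S_{(D)}$, where $S=\sum_k|y_k|A_k\ox\bar B_k$. The signs of the $y_k$ have been absorbed into the $A_k$.

By Wick's formula, the numbers $w(k_1,\dots,k_D)=\mathbb E\Tr(A_{k_1}^*A_{k_2}\cdots A_{k_{D-1}}^*A_{k_D})$ satisfy $0\le w\le w(1,\dots,1)\le C_0^D$. Therefore
\[
 \norm S_{(D)}^D=\sum|y_{k_1}\cdots y_{k_D}|\,w(k_1,\dots,k_D)^2
 \le C_0^D\Big\|\sum_k|y_k|A_k\Big\|_{(D)}^D\le C_0^{2D}\norm Y_2^D .
\]
The last step uses that $\sum_k|y_k|A_k$ is distributed as $\norm Y_2A_1$.

The Hermitian matrices with $\norm Y_2=1$ have a $\frac12$-net with at most $5^{n^2}$ points. The supremum of $\norm{Z(Y)}$ over this sphere is at most twice the maximum over the net. Its expectation is thus at most $2\cdot5^{n^2/D}\cdot2C_0^2\le20C_0^2$. By Markov's inequality and splitting into Hermitian parts, with probability at least $\frac12$ we have $\norm{Z(Y)}\le80C_0^2\norm Y_2$ for all $Y\in M_n$.

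The Gram matrix $R=[\tau(G_k^*G_l)]$ satisfies $\mathbb E\norm{R-1}_2^2=n^2/D^2\le\frac1{16}$. So we can fix a sample for which also $\norm{R-1}_2\le\frac12$. The vectors $g_l=\sum_kG_k(R^{-1/2})_{kl}$ are orthonormal. With $Y'=R^{-1/2}YR^{-1/2}$, the operator in the statement equals $Z(Y')+(\Tr Y'-\Tr Y)\Pi$. Finally, $\norm{Y'}_2\le2\norm Y_2$ and $|\Tr Y'-\Tr Y|\le\norm{R^{-1}-1}_2\norm Y_2\le\norm Y_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reference}]
One inequality is \eqref{eq:Ef}. For the other, let $\rho_0=\sum_{a=1}^rs_a\pr{\xi_a}$ be a density operator of finite rank, and put $f_0=f(\rho_0;\Phi,\Psi)$. By continuity of $f$, it suffices to show $\sup_\rho E\ge2\sqrt{1-f_0^2}$. We may assume $f_0<1$.

Apply Lemma~\ref{lem:code} with $n=rm$, and label the vectors as $g_{(a,b)}$, where $a\le r$ and $b\le m$. Adjoin $L^2(M_D,\tau)$ to the system, giving the left action to party 1 and the right action to party 2. By proper infiniteness, $M_{D,1}(\M_1)$ and $M_{D,1}(\M_2)$ contain unitaries. So the enlarged system is spatially isomorphic to the original one. On it, consider the state
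\[
 \rho=\frac1m\sum_{b=1}^m\pr{\Xi_b},\qquad\Xi_b=\sum_{a=1}^r\sqrt{s_a}\;\xi_a\ox g_{(a,b)}.
\]
The vectors $\Xi_b$ are orthonormal.

Let $U=uu'$ be a local unitary of the enlarged system, with $u=u_1$ and $u'=u_2\cdots u_N$. Let $\bar u$ and $\bar u'$ be the compressions of $u$ and $u'$ by the vector $1\in L^2(M_D,\tau)$. Then $\bar U=\bar u\bar u'$ is a local contraction of the original system. Hence $c=\Tr\rho_0\bar U_{\Psi\Phi}$ satisfies $|c|\le f_0$.

For unit vectors $\eta,\zeta\in\H\ox\K_d$, put $\alpha=u^*(\eta\ox1)$ and $\beta=u'(\zeta\ox1)$. Since $u$ commutes with right multiplications and $u'$ with left multiplications,
\[
 X_{kl}:=\ip{\eta\ox g_k}{U(\zeta\ox g_l)}=\ip\alpha{T(g_l,g_k)\beta},\qquad\ip\alpha{\Pi\beta}=\ip\eta{\bar U\zeta}.
\]
Lemma~\ref{lem:code} and Hilbert--Schmidt duality give $\norm{X-\ip\eta{\bar U\zeta}1}_2\le C$. Apply this with $\eta=\xi_a\ox\Psi$ and $\zeta=\xi_{a'}\ox\Phi$, take the $(a,a')$ block of $X$, and sum with weights $\sqrt{s_as_{a'}}$. The $m\times m$ matrix $O_{bb'}=\ip{\Xi_b\ox\Psi}{U(\Xi_{b'}\ox\Phi)}$ then satisfies
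\[
 \norm{O-c1}_2\le C\Big(\sum_a\sqrt{s_a}\Big)^2\le Cr .
\]
So for $0<\eps<1-f_0$, at most $(Cr/\eps)^2$ of its singular values $o_b$ exceed $f_0+\eps$.

Both $\rho\ox\pr\Psi$ and $U(\rho\ox\pr\Phi)U^*$ are $1/m$ times a projection of rank $m$. The $o_b$ are the cosines of the principal angles between the two ranges. The trace distance is therefore
\[
 \frac2m\sum_b\sqrt{1-o_b^2}\ \ge\ 2\Big(1-\frac{C^2r^2}{m\eps^2}\Big)\sqrt{1-(f_0+\eps)^2}.
\]
This bound does not depend on $U$. Let $m\to\oo$ and then $\eps\to0$.
\end{proof}

\subsection{The transport problem}

For the rest of this section, consider a bipartite system $(\M,\M')$. After local basis changes, $\Phi=\sum_i\sqrt{p_i}\ket{ii}$ and $\Psi=\sum_j\sqrt{q_j}\ket{jj}$. If $\M$ is in standard form, a local contraction $U$ is the product of $[x_{ji}]$ and $[Jy_{ji}J]$ for contractions $x,y\in M_d(\M)$, and
\begin{equation}\label{eq:U}
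 U_{\Psi\Phi}=\sum_{i,j}\sqrt{p_iq_j}\;x_{ji}Jy_{ji}J .
\end{equation}
For a faithful normal state $\omega$ with vector $\xi$ in the positive cone, we obtain
\begin{equation}\label{eq:B}
 B_\omega(x,y):=\ip\xi{U_{\Psi\Phi}\xi}=\sum_{i,j}\sqrt{p_iq_j}\;\ip{\Delta^{1/4}x_{ji}^*\xi}{\Delta^{1/4}y_{ji}^*\xi}.
\end{equation}

\begin{lemma}\label{lem:modular}
Let $\omega$ be a faithful normal state on any von Neumann algebra, with $\Sp\Delta_\omega\subset G_\lambda\cup\{0\}$ for some $0\le\lambda<1$. Then $|B_\omega(x,y)|\le F_\lambda(p,q)$ for all contractions $x,y$. If $\lambda>0$ and $\omega$ is a periodic state on a type $\III_\lambda$ factor, then $\sup_xB_\omega(x,x)=F_\lambda(p,q)$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality in \eqref{eq:B}, it suffices to treat $y=x$. Let $m_{ij}$ be the spectral measure of $\Delta$ in $x_{ji}^*\xi$. It is carried by $G_\lambda$, and $B_\omega(x,x)$ is the sum maximized in \eqref{eq:F}. The constraints hold because
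\[
 \sum_{j,t}t\,m_{ij}(t)=\omega((x^*x)_{ii})\le1,\qquad\sum_{i,t}m_{ij}(t)=\omega((xx^*)_{jj})\le1 .
\]

Conversely, let $\omega$ be periodic, and let $m$ be admissible and finitely supported. The constraints allow us to choose projections $e_{ijt}$ and $e'_{ijt}$ in the centralizer, of traces $t\,m_{ij}(t)$ and $m_{ij}(t)$, so that the $e_{ijt}$ are orthogonal for fixed $i$ and the $e'_{ijt}$ are orthogonal for fixed $j$. Join them by partial isometries $v_{ijt}$ as in \ref{P1}, and put $x_{ji}=\sum_tv_{ijt}$. Then $x$ is a partial isometry, and the spectral measure of $x_{ji}^*\xi$ is $m_{ij}$.
\end{proof}

\begin{lemma}\label{lem:LP}
For $0\le\lambda\le1$, we have $\inf_{p,q}F_\lambda(p,q)=c_\lambda:=2\lambda^{1/4}/(1+\sqrt\lambda)$. Moreover, $2\sqrt{1-c_\lambda^2}=\gamma(\lambda)$.
\end{lemma}

\begin{proof}
The second identity and the case $\lambda=1$ are immediate. Let $\lambda<1$. Since $G_\lambda$ avoids $(\lambda,1)$, we have $(\sqrt t-\sqrt\lambda)(\sqrt t-1)\ge0$ on $G_\lambda$. Equivalently, $\sqrt t\le(t+\sqrt\lambda)/(1+\sqrt\lambda)$. If $p$ and $q$ are uniform on $k$ and $l$ points, this gives
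\[
 F_\lambda(p,q)\le\frac{k+\sqrt\lambda\,l}{(1+\sqrt\lambda)\sqrt{kl}},
\]
which tends to $c_\lambda$ as $k/l\to\sqrt\lambda$.

For the lower bound we may assume $\lambda>0$. Given $p_i,q_j>0$, put $r=q_j/p_i$ and choose $t_\pm\in G_\lambda$ with $t_-\le r\le t_+=t_-/\lambda$. Let $\beta_{ij}$ be the probability measure on $\{t_-,t_+\}$ with mean $r$. Then
\[
 \sum_t\sqrt t\,\beta_{ij}(t)=\frac{r+\sqrt{t_-t_+}}{\sqrt{t_-}+\sqrt{t_+}}\ge c_\lambda\sqrt r
\]
by the inequality of arithmetic and geometric means. The measure $m_{ij}=p_i\beta_{ij}$ has mass $p_i$ and first moment $q_j$. Thus $m$ is admissible, and its value is at least $c_\lambda\sum_{i,j}p_iq_j=c_\lambda$.
\end{proof}

\subsection{Making protocols asymptotically central}

Let $\M$ be a type $\III$ factor, and let $\varphi,\xi,\Q,\psi$ be as in \ref{U1}--\ref{U3}. We average with a state-preserving channel whose Kraus operators generate $\M$. Such channels, and the computation of their fixed points below, appear in Zhou's extension \cite{Zhou} of the Poisson boundary theory of Das and Peterson \cite{DP}.

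\begin{lemma}\label{lem:kraus}
There are $a_0,a_1,\ldots\in\M$ that generate $\M$ and satisfy
\[
 \sum_k\norm{a_k}^2<\oo,\qquad\sum_ka_k^*a_k=1,\qquad\sum_k\varphi(a_k^*\,\cdot\,a_k)=\varphi .
\]
\end{lemma}

\begin{proof}
If $h$ is self-adjoint and entire analytic, then $a=\sigma_{-i/4}(h)$ satisfies $Ja\xi=a\xi$. These elements span the algebra of entire analytic elements. Choose a generating sequence $(a_k)_{k\ge1}$ of them, scaled so that $\sum_{k\ge1}\norm{a_k}^2\le1$. The vector $\xi_k=a_k\xi=Ja_kJ\xi$ induces a functional $\varphi_k\le\norm{a_k}^2\varphi$ on $\M$. Let $\xi_0$ be the vector of $\varphi-\sum_{k\ge1}\varphi_k$ in the positive cone.

All $\xi_k$ are $J$-invariant, so $\sum_{k\ge0}\norm{y'\xi_k}^2=\norm{y'\xi}^2$ for $y'\in\M'$. Hence $y'\xi\mapsto y'\xi_0$ extends to a contraction $a_0\in\M$, and both identities follow.
\end{proof}

\begin{proposition}\label{prop:central}
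There are contractions $x,y\in M_d(\Q)$ with $\inf_\rho f(\rho;\Phi,\Psi)\le|B_\psi(x,y)|$.
\end{proposition}

\begin{proof}
On $\B(\H)$, define $\Lambda=\sum_ka_k^*(\,\cdot\,)a_k$ and $\Lambda_n=\frac1n\sum_{l=0}^{n-1}\Lambda^l$. Define $\Lambda_n'$ in the same way from the operators $Ja_kJ$. These maps are normal, unital and completely positive. So $\Tr\rho_n(\,\cdot\,)=\ip\xi{\Lambda_n\Lambda_n'(\,\cdot\,)\xi}$ defines a density operator, and
\[
 \Tr\rho_n\,bJcJ=\ip\xi{\Lambda_n(b)J\Lambda_n(c)J\xi},\qquad b,c\in\M .
\]
Choose contractions $x^{(n)},y^{(n)}\in M_d(\M)$ that attain $f(\rho_n;\Phi,\Psi)$ up to $1/n$ in \eqref{eq:U}. Applying $\Lambda_n$ to their entries gives sequences of contractions, which define contractions $X,Y\in M_d(\widetilde\M)$. Put $x=sXs$ and $y=sYs$, which lie in $M_d(\M^\F)$ by \ref{U1}. Since $s\xi=JsJ\xi=\xi$,
\[
 \inf_\rho f(\rho;\Phi,\Psi)\le\Big|\sum_{i,j}\sqrt{p_iq_j}\,\ip\xi{X_{ji}JY_{ji}J\xi}\Big|=|B_{\varphi^\F}(x,y)|.
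\]

The series defining $\Lambda$ converges in norm, so it also defines a map on $\M^\F$, which preserves $\varphi^\F$. We have $\norm{\Lambda\Lambda_n-\Lambda_n}\le2/n$, and $s$ commutes with $\M$. Hence each entry $z$ of $x$ or $y$ satisfies $\Lambda(z)=z$, and
\[
 \sum_k\varphi^\F\big([z,a_k]^*[z,a_k]\big)=\varphi^\F\big(\Lambda(z^*z)-\Lambda(z^*)z-z^*\Lambda(z)+z^*z\big)=0 .
\]
The same holds for $z^*$. Thus $z$ commutes with all $a_k$ and $a_k^*$, and $z\in\Q$. Since $\Q$ is invariant under the modular group, $B_{\varphi^\F}(x,y)=B_\psi(x,y)$.
\end{proof}

\subsection{Classification of factors via mixed states}

\begin{theorem}\label{thm:task}
Let $\M$ be a type $\III$ factor and $\lambda=\lambda_\oo(\M)$. Then
\[
 \inf_\rho f(\rho;\Phi,\Psi)=F_\lambda(p,q)\qquad\text{and}\qquad\sup_\rho E(\rho;\Phi,\Psi)=2\sqrt{1-F_\lambda(p,q)^2}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:reference}, only the first identity needs proof. The inequality $\le$ is trivial for $\lambda=1$. For $\lambda<1$, it follows from Proposition~\ref{prop:central} and Lemmas~\ref{lem:spectrum} and~\ref{lem:modular}.

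For the reverse inequality, suppose that $\M\cong\M\ox\R_\mu$ with $0<\mu<1$. This isomorphism is spatial. Consider the density operators that factor into an arbitrary state on $\H$ and finitely many sites of the Powers system, and the pure product state on all remaining sites. They are dense. The remaining sites form a copy of $\R_\mu$ with a periodic state, so Lemma~\ref{lem:modular} gives $f\ge F_\mu(p,q)$ for these density operators, and hence for all. If $0<\lambda<1$, take $\mu=\lambda$. If $\lambda=1$, let $\mu\to1$ and use Lemma~\ref{lem:LP}.

If $\lambda=0$, then \eqref{eq:F} is a maximum over doubly substochastic matrices. It is attained at a permutation, which the parties can apply without touching the resource.
\end{proof}

\begin{theorem}\label{thm:main}
For every factor $\M$ on a separable Hilbert space, $\Kpure(\M)=\gamma(\lambda(\M))$ and $\Kmax(\M)=\gamma(\lambda_\oo(\M))$.
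\end{theorem}

\begin{proof}
If $\M$ is semifinite, then $\lambda(\M)=\lambda_\oo(\M)=0$ and every normal state has $\kappa=2$ \cite{LSWW}. Both formulas follow from $K\ge\kappa$.

Let $\M$ have type $\III$. The formula for $\Kmax$ follows from Theorem~\ref{thm:task} and Lemma~\ref{lem:LP}. Every normal state is a vector state, so $\Kpure(\M)\ge\kmax(\M)=\gamma(\lambda)$ with $\lambda=\lambda(\M)$. The opposite inequality is trivial for $\lambda=0$. For $\lambda=1$ it holds because all vectors are embezzling \cite{LSWW}.

Let $0<\lambda<1$. By \eqref{eq:Ef} and Lemma~\ref{lem:LP}, it suffices to show $f\ge F_\lambda(p,q)$ on a dense set of unit vectors. Up to a unitary of $\M'$, a cyclic and separating vector lies in the positive cone. By \ref{P2}, its state is $\omega_0(h\,\cdot\,)$. Approximating $h$ by step functions of $h$, we may assume that the state is
\[
 \omega=\sum_lc_l\,\omega_0(e_l\,\cdot\,),
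\]
with $c_l>0$ and finitely many nonzero projections $e_l$ in the centralizer of $\omega_0$ that sum to $1$. Its normalized restriction $\omega_l$ to the type $\III_\lambda$ factor $e_l\M e_l$ is periodic. For contractions $x_l\in M_d(e_l\M e_l)$, the sum $x=\sum_lx_l$ is a contraction with $B_\omega(x,x)=\sum_l\omega(e_l)B_{\omega_l}(x_l,x_l)$. Lemma~\ref{lem:modular} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:examples}
On type $\III_1$ factors, $\Kmax$ takes every value in $[0,2]$. If $\M$ has type $\III_1$ and $\Kmax(\M)>0$, then every pure state is embezzling, and every pure state is also a limit of non-embezzling states of rank two.
\end{corollary}

\begin{proof}
Let $\mathcal P$ be a full type $\III_1$ factor \cite{Co74}. It has no nontrivial centralizing sequences, so it absorbs no Powers factor and $\Kmax(\mathcal P)=2$. For $0<\lambda<1$, the type $\III_1$ factor $\mathcal P\ox\R_\lambda$ absorbs $\R_\lambda$. Suppose that it absorbs $\R_\mu$. By \cite[Thm.~E]{HMV}, the tensor product of a full factor with an amenable factor not of type I determines the latter up to stable isomorphism. Thus $\R_\lambda\cong\R_\lambda\ox\R_\mu$, and $\mu\in G_\lambda$. So $\Kmax(\mathcal P\ox\R_\lambda)=\gamma(\lambda)$. Finally, $\Kmax(\R_\oo)=0$.

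For the last claim, condition (d) of Theorem~\ref{thm:universal} fails. The proof of (b)$\Rightarrow$(d) then shows that, for a dense set of unit vectors $\xi$, no density operator with support $\mathrm{span}\{\xi,a\xi\}$ is embezzling.
\end{proof}

\section{Embezzling entanglement from quantum fields}

Let $\O\mapsto\M(\O)$ be a nontrivial local net on $\RR^{1+s}$, $s\ge2$, in a vacuum representation in the sense of \cite[Sec.~7]{LSWW}. The translations are $U(a)=\int e^{ip\cdot a}\,d\mathsf P(p)$. The spectral measure $\mathsf P$ is carried by the closed forward cone, and $\mathsf P(\{0\})=\pr\Omega$. A wedge algebra $\M(\W)$ is generated by the algebras of its bounded subregions. It is a type $\III_1$ factor for which $\Omega$ is cyclic and separating.

\subsection{Two wedges}

That asymptotic abelianness leads to tensorial absorption is a classical idea; see \cite{SW} for its use in quantum field theory. Here it removes the need for hyperfiniteness.

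\begin{proposition}\label{prop:wedge}
The system $(\M(\W),\M(\W)')$ is strongly universal.
\end{proposition}

\begin{proof}
Let $\alpha$ be a nontrivial translation along the edge of $\W$. It preserves $\M(\W)$ and the vacuum, so it commutes with the modular group. Let $x\in\M(\W)$ be localized in a bounded region. By \ref{U2}, the sequence $\alpha^n(x)$ defines an element of the ultrapower with spectral measure $\mu_x$. By locality, this element lies in $\Q$. The vectors $x\Omega$ are dense, so $\Sp\Delta_\psi\supset\Sp\Delta_\Omega=[0,\oo)$. Lemma~\ref{lem:spectrum} gives $\lambda_\oo=1$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Three or more sectors}

Cut a plane along $N\ge3$ rays from the origin, and let $S_1,\dots,S_N$ be the products of the resulting open sectors with $\RR^{s-2}$. For an open set $S\subset\RR^s$, let $\O(S)$ consist of the points $(t,y)$ such that $S$ contains the closed ball of radius $|t|$ around $y$. Put $\M_x=\M(\O(S_x))$.

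\begin{theorem}\label{thm:nogo}
The vacuum does not yield the vector $(\ket{1\cdots1}+\ket{2\cdots2})/\sqrt2$ in the system $(\M_1,\dots,\M_N)$. Consequently, neither the vacuum nor any faithful density operator is embezzling.
\end{theorem}

\begin{proof}
At most one sector has opening angle $\ge\pi$. After relabelling, $S_1$ and $S_2$ are adjacent and have angles less than $\pi$. Let $b$ be the unit vector along their common ray, and let $e\perp b$ be the unit vector in the plane that points to the side of $S_1$.

Suppose that local isometries $v_{1,n}\cdots v_{N,n}$ yield the stated vector. Let $X_n,Y_n,Z_n$ be the self-adjoint contractions $v_{x,n}^*\,\mathrm{diag}(1,-1)\,v_{x,n}\in\M_x$ for $x=1,2,3$. Then
\[
 \ip{Y_n\Omega}{X_n\Omega}\to1,\qquad\norm{X_n\Omega-Z_n\Omega}\to0,\qquad\ip\Omega{X_n\Omega}\to0 .
\]
The measures $m_n=\ip{X_n\Omega}{\mathsf P(\,\cdot\,)X_n\Omega}$ have total mass tending to $1$, and $m_n(\{0\})\to0$.

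\emph{Step 1: correlation with the second party.} Let $\Delta$ be the modular operator of the wedge $\W=\{y\cdot e>|t|\}$. Then $X_n\in\M(\W)$ and $Y_n\in\M(\W)'$. By self-adjointness, $\norm{\Delta^{1/2}X_n\Omega}\le1$ and $\norm{\Delta^{-1/2}Y_n\Omega}\le1$. Let $\nu_n$ be the spectral measure of $\Delta$ in $X_n\Omega$. The Cauchy--Schwarz inequality with the weight $1+\Delta^{-1}$ gives
\[
 |\ip{Y_n\Omega}{X_n\Omega}|^2\le\int\frac{2t}{1+t}\,d\nu_n(t)\le1-\int\frac{(1-t)^2}{2(1+t)}\,d\nu_n(t).
\]
So $\nu_n$ concentrates at $1$, and $\norm{\Delta^{ir}X_n\Omega-X_n\Omega}\to0$ for every $r\in\RR$.

By Borchers' theorem \cite{Bor}, conjugation by $\Delta^{ir}$ acts on the translations as the boosts in direction $e$. Hence the $m_n$ are asymptotically invariant under each such boost, in total variation. For $c<1$, the set $\{p:p^0>0,\ |\vec p\cdot e|\le cp^0\}$ has bounded rapidity in direction $e$. It therefore has infinitely many disjoint boosted copies, and its $m_n$-measure tends to $0$. Since $|\vec p|\le p^0$ and $b\perp e$, we conclude that
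\begin{equation}\label{eq:velocity}
 \vec p\cdot b/p^0\to0\qquad\text{in $m_n$-measure.}
\end{equation}

\emph{Step 2: correlation with the third party.} Enlarge $S_1$ slightly into $S_2$, to get a convex open sector $S$ that contains $b$ and is disjoint from $S_3$. The convex cone $\O(S)$ is spacelike to $\O(S_3)$ and contains $a_\pm=(\pm\eps,b)$ for some $\eps>0$. So $Z_n$ commutes with the translate of $X_n$ by $r_+a_++r_-a_-$ whenever $r_\pm\ge0$. Put $z_\pm(p)=p\cdot a_\pm=\pm\eps p^0-\vec p\cdot b$. For $h=e^{i(r_+z_++r_-z_-)}$, this commutation gives
\begin{equation}\label{eq:locality}
 \int h(p)\,\ip{Z_n\Omega}{d\mathsf P(p)X_n\Omega}=\int h(-p)\,\ip{X_n\Omega}{d\mathsf P(p)Z_n\Omega}.
\end{equation}
This identity passes to integrable superpositions and to bounded pointwise limits. For $\eta,\delta>0$, with principal branches,
\[
 (\eta-iz)^{\pm i-\delta}=\frac1{\Gamma(\delta\mp i)}\int_0^\oo r^{\delta\mp i-1}e^{-\eta r}e^{irz}\,dr .
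\]
Letting $\delta\to0$, we see that \eqref{eq:locality} holds for $h_\eta=(\eta-iz_+)^i(\eta-iz_-)^{-i}$. Since $|h_\eta|\le e^\pi$,
\begin{equation}\label{eq:contradiction}
 \Big|\int\big(h_\eta(p)-h_\eta(-p)\big)\,dm_n(p)\Big|\le2e^\pi\norm{X_n\Omega-Z_n\Omega}.
\end{equation}
Where $z_+>0>z_-$, we have $h_\eta(\pm p)\to e^{\pm\pi}|z_+/z_-|^i$ as $\eta\to0$. By \eqref{eq:velocity}, this set has $m_n$-measure tending to $1$, and $|z_+/z_-|\to1$ in $m_n$-measure. Let $\eta\to0$ and then $n\to\oo$ in \eqref{eq:contradiction}. This gives $e^\pi-e^{-\pi}\le0$, a contradiction.

Thus the vacuum is not embezzling. By Theorem~\ref{thm:universal}, no faithful density operator is embezzling either.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{vDH} W.~van Dam and P.~Hayden, \emph{Universal entanglement transformations without communication}, Phys.\ Rev.\ A 67 (2003), 060302.
\bibitem{LSWW} L.~van Luijk, A.~Stottmeister, R.~F.~Werner and H.~Wilming, \emph{Embezzlement of entanglement, quantum fields, and the classification of von Neumann algebras}, arXiv:2401.07299.
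\bibitem{LSW} L.~van Luijk, A.~Stottmeister and H.~Wilming, \emph{Multipartite embezzlement of entanglement}, Quantum (2025), arXiv:2409.07646.
\bibitem{vL} L.~van Luijk, \emph{Entanglement in von Neumann algebraic quantum information theory}, PhD thesis, arXiv:2510.07563.
\bibitem{Har} S.~J.~Harris, \emph{Self-testing of exact entanglement embezzlement}, arXiv:2605.22713.
\bibitem{PS} C.~Paddock and S.~Schmidt, \emph{A commuting operator self-test for exact entanglement embezzlement}, arXiv:2609.38083.
\bibitem{LLSW} R.~Longo, L.~van Luijk, A.~Stottmeister and H.~Wilming, \emph{Approximate unitary equivalence of normal states}, arXiv:2612.30990.
\bibitem{AW} H.~Araki and E.~J.~Woods, \emph{A classification of factors}, Publ.\ RIMS 4 (1968), 51--130.
\bibitem{SW} S.~J.~Summers and R.~Werner, \emph{Maximal violation of Bell's inequalities for algebras of observables in tangent spacetime regions}, Ann.\ Inst.\ H.~Poincar\'e Phys.\ Th\'eor.\ 49 (1988), 215--243.
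\bibitem{DM} J.~Dixmier and O.~Mar\'echal, \emph{Vecteurs totalisateurs d'une alg\`ebre de von Neumann}, Commun.\ Math.\ Phys.\ 22 (1971), 44--50.
\bibitem{Co73} A.~Connes, \emph{Une classification des facteurs de type III}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup.\ 6 (1973), 133--252.
\bibitem{Ar} H.~Araki, \emph{Asymptotic ratio set and property $L'_\lambda$}, Publ.\ RIMS 6 (1970/71), 443--460.
\bibitem{AH} H.~Ando and U.~Haagerup, \emph{Ultraproducts of von Neumann algebras}, J.\ Funct.\ Anal.\ 266 (2014), 6842--6913, arXiv:1212.5457.
\bibitem{Ray} Y.~Raynaud, \emph{On ultrapowers of non commutative $L_p$ spaces}, J.\ Operator Theory 48 (2002), 41--68.
\bibitem{Gol} V.~Ya.~Golodets, \emph{Spectral properties of modular operators and the asymptotic ratio set}, Math.\ USSR Izv.\ 9 (1975), 599--619.
\bibitem{Co85} A.~Connes, \emph{Factors of type III$_1$, property $L'_\lambda$ and closure of inner automorphisms}, J.\ Operator Theory 14 (1985), 189--211.
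\bibitem{LTW} D.~Leung, B.~Toner and J.~Watrous, \emph{Coherent state exchange in multi-prover quantum interactive proof systems}, Chicago J.\ Theoret.\ Comput.\ Sci.\ (2013), Article 11.
\bibitem{Rol} S.~Rolewicz, \emph{On orbits of elements}, Studia Math.\ 32 (1969), 17--22.
\bibitem{LPW} N.~Linden, S.~Popescu and W.~K.~Wootters, \emph{Almost every pure state of three qubits is completely determined by its two-particle reduced density matrices}, Phys.\ Rev.\ Lett.\ 89 (2002), 207901.
\bibitem{Pis} G.~Pisier, \emph{Quantum expanders and geometry of operator spaces}, J.\ Eur.\ Math.\ Soc.\ 16 (2014), 1183--1219, arXiv:1209.2059.
\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen, \emph{Random matrices and K-theory for exact $C^*$-algebras}, Doc.\ Math.\ 4 (1999), 341--450.
\bibitem{Zhou} S.~Zhou, \emph{A Poisson boundary solution to Connes' bicentralizer conjecture and Kadison's problem on MASA}, arXiv:2611.24787.
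\bibitem{DP} S.~Das and J.~Peterson, \emph{Poisson boundaries of II$_1$ factors}, Compos.\ Math.\ 158 (2022), 1746--1776.
\bibitem{Co74} A.~Connes, \emph{Almost periodic states and factors of type III$_1$}, J.\ Funct.\ Anal.\ 16 (1974), 415--445.
\bibitem{HMV} C.~Houdayer, A.~Marrakchi and P.~Verraedt, \emph{Fullness and Connes' $\tau$ invariant of type III tensor product factors}, J.\ Math.\ Pures Appl.\ 121 (2019), 113--134, arXiv:1611.07914.
\bibitem{Bor} H.-J.~Borchers, \emph{The CPT-theorem in two-dimensional theories of local observables}, Commun.\ Math.\ Phys.\ 143 (1992), 315--332.
\end{thebibliography}

\end{document}
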